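\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Relaxation of bounded solutions\\[2mm] of the phonon Boltzmann equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Boltzmann equation for the phonons of a pinned anharmonic crystal in dimension $d\ge2$, for a class of dispersion relations that includes the nearest neighbor one. We prove that an initial state of any size which agrees with an equilibrium at infinity relaxes to it if and only if the solution stays bounded and bounded away from zero. For localized data the upper bound suffices, and the relaxation is diffusive, without logarithmic corrections. Both bounds hold whenever the data are close to an equilibrium in the sup norm, even if they neither decay nor have any regularity. All these near-equilibrium solutions obey the Fourier law, and they converge in the diffusive scaling to solutions of a nonlinear heat equation.
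\end{abstract}

\section{Introduction}

Heat deposited in an insulating crystal is expected to spread by diffusion, carried by a current that obeys the Fourier law, until equilibrium is restored. Nothing in this picture requires the disturbance to be weak, smooth or confined to a small region. We examine here how much of it can be proven in kinetic theory.

Take oscillators on $\mathbb Z^d$ with energy
\[
\tfrac12\sum_x p_x^2+\tfrac12\sum_{x,y}\alpha(x-y)q_xq_y+\tfrac{\la}{4}\sum_xq_x^4 ,
\]
and let $\om(k)^2$ be the Fourier transform of $\alpha$, where $k\in\T^d=\R^d/2\pi\mathbb Z^d$ and $\int dk=1$. For weak coupling, the density $W(x,k,t)$ of phonons at $x\in\R^d$ formally solves \cite{S1}
\begin{equation}\label{B}
\partial_tW+V(k)\cdot\nabla_xW=\CC(W),\qquad V=\nabla\om/2\pi,
\end{equation}
\begin{equation}\label{C}
\CC(W)(k)=\frac{9\pi}{4}\int\frac{\delta(\Omega)\,dk_2dk_3}{\om_0\om_1\om_2\om_3}\,
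\big(W_1W_2W_3+W_0W_2W_3-W_0W_1W_2-W_0W_1W_3\big).
\end{equation}
An index $i$ means evaluation at $k_i$, with $k_0=k$ and $k_1=k_2+k_3-k$, and $\Omega=\om_0+\om_1-\om_2-\om_3$. The basic example is the pinned nearest neighbor crystal,
\begin{equation}\label{nn}
\om(k)=\Big(r+2\sum_{j=1}^d(1-\cos k^j)\Big)^{1/2},\qquad r>0 .
\end{equation}

Bricmont and Kupiainen \cite{BK} proved diffusive relaxation to the equilibrium $1/\om$, and the Fourier law, for perturbations whose Fourier transform in $x$ is bounded by a small multiple of $(1+p^2)^{-n}$, $n>d/2$. Their error terms contain a logarithm when $d=2$. To make the collision integral tractable they replaced (\ref{nn}) by its square, and left (\ref{nn}) itself open.

We treat all equilibria, and all non-degenerate analytic dispersion relations whose collision rate is continuous. Proposition 2.2 shows that (\ref{nn}) is one of them, for every $d\ge2$ and $r>0$. Theorem 1 replaces the smallness of the data by a condition that is also necessary, namely that the solution stay bounded above and below, and it removes the logarithm. Theorem 2 gives global existence and the Fourier law under the sole assumption that the perturbation is small in $L^\infty$. It covers, for example, two half spaces at slightly different temperatures. Theorem 3 gives the diffusive limit for the same data.

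One would like to drop the boundedness assumption of Theorem 1 too. We do not decide whether this is possible. We do show (Proposition 3.1) that for (\ref{nn}) with $d\ge3$ the solution cannot be bounded in terms of upper and lower bounds on the data, so that the smallness in Theorem 2 cannot be omitted. The unpinned case $r=0$ is not treated.

The proofs rely on the fact that $\CC$ commutes with $k\to-k$, whereas $V$ is odd. An even source then reaches the slow variables only through two space derivatives. An odd source needs just one, but it is proportional to the odd part of $W$, which decays like a gradient. So (\ref{B}) behaves like a quasilinear heat equation, for which smallness in $L^\infty$ is the scale invariant condition, as in the work of Koch and Lamm \cite{KL}.

Recent stability results for related equations concern perturbations of equilibrium: see \cite{GLM1} for the homogeneous FPUT chain, \cite{MX} for the inhomogeneous one, where the collision operator has no gap, and \cite{EM} for the isotropic equation of wave turbulence. The review \cite{GLM2} derives the nonlinear diffusion system formally for chains. The obstruction behind Proposition 3.1 is the condensation of entropy maximizers studied in \cite{EGLM}; finite time blow-up is known for the isotropic equation \cite{EV}. For gases, convergence conditional on a priori bounds is due to Desvillettes and Villani \cite{DV}. We borrow the classification of collisional invariants from Spohn \cite{S2} and the splitting into slow and fast modes from \cite{EP,BK}. We also use a modified energy as in \cite{DMS}, the passage from $L^2$ to $L^\infty$ by a double Duhamel formula as in \cite{G}, and the relative entropy method \cite{Y}.

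\section{The collision term}

Throughout, $d\ge2$ and

\medskip\noindent(A1) {\it $\om$ is real analytic, even and strictly positive, and $\det\nabla^2\om\not\equiv0$.}

\medskip\noindent For fixed $k$, we understand $\delta(\Omega)dk_2dk_3$ as the surface measure on the regular part of $\{\Omega=0\}$, divided by $|\nabla_{k_2,k_3}\Omega|$. Set
\[
d\nu_k=\tfrac{9\pi}{4}(\om_0\om_1\om_2\om_3)^{-1}\delta(\Omega)\,dk_2dk_3,\qquad d\mu=dk\,d\nu_k .
\]
Our only other assumption is

\medskip\noindent(A2) {\it The collision rate $m(k)=\int d\nu_k$ is finite and continuous.}

\medskip\noindent We write
\[
[f]=f_0+f_1-f_2-f_3,\quad \Pi=W_0W_1W_2W_3,\quad \psi=1/W,\quad f^\pm(k)=\tfrac12(f(k)\pm f(-k)),
\]
so that $\CC(W)=\int\Pi[\psi]\,d\nu_k$. An {\it equilibrium} is a function $(a+b\om)^{-1}$ with $a+b\om>0$ on $\T^d$. We fix one, $W_*$, and let $L$ be minus the derivative of $\CC$ at $W_*$:
\[
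Lf=\int\Pi_*[W_*^{-2}f]\,d\nu_k=Mf-Kf .
\]
Here the multiplication operator $M$ comes from the term with index $0$. Let $\CH=L^2(W_*^{-2}dk)$, let $P$ be the orthogonal projection on $E=\mathrm{span}\{W_*^2,\om W_*^2\}$, and let $Q=1-P$. Thus $Pf=0$ means $\int f\,dk=\int\om f\,dk=0$. The letters $C,c$ denote positive constants.

\head{Proposition 2.1} {\it (a) We have $\min m>0$, and for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{ac}
\CA f(k):=\sum_{i=1}^3\int|f(k_i)|\,d\nu_k\le\eta\|f\|_\infty+C_\eta\|f\|_1 .
\end{equation}
(b) The four marginals of $\mu$ equal $m\,dk$, $\CC$ commutes with $k\to-k$, and
\begin{equation}\label{sym}
\int f\,\CC(W)\,dk=\tfrac14\int\Pi[\psi][f]\,d\mu .
\end{equation}
In particular $P\CC(W)=0$.

\noindent(c) For $f\in L^2$,
\begin{equation}\label{gap}
\int[f]^2d\mu\ge c\inf_{a,b}\|f-a-b\om\|_2^2\ge c\|f^-\|_2^2 .
\end{equation}
(d) $M$ is continuous and strictly positive, $|Kf|\le C\CA f$, and $K$ is compact in $\CH$ and in $L^\infty$. The operator $L$ is self adjoint in $\CH$ with kernel $E$, and its spectrum in $Q\CH$ and in $QL^\infty$ lies in $[c,\infty)$.}

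\head{Proof.} (a) The zero set $Z$ of $\det\nabla^2\om$ has dimension at most $d-1$. Outside $Z\times Z$, the set $\{(k,k'):V(k)=V(k')\}$ is a manifold of dimension $d$. Altogether it has dimension at most $2d-2$. At fixed $k$, any two of $k_1,k_2,k_3$ serve as coordinates. Hence every $\nu_k$ is carried by the open set $\mathcal U$ where $V_1,V_2,V_3$ are distinct.

Take smooth cutoffs $\chi_n$, compactly supported in $\mathcal U$ and increasing to its indicator. If $k$ and one of $k_1,k_2,k_3$ are fixed, the gradient of $\Omega$ in the remaining variable is $2\pi$ times a difference of the other two velocities, which is not zero in $\mathcal U$. So the distribution of $k_i$ under $\chi_n\nu_k$ has a density which is smooth in $(k,k_i)$. The continuous functions $\int\chi_nd\nu_k$ increase to $m$. By (A2) and Dini's theorem,
\begin{equation}\label{dini}
\sup_k\int(1-\chi_n)\,d\nu_k\to0 ,
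\end{equation}
and (\ref{ac}) follows. If $V(k')\ne V(k)$, then $(k_2,k_3)=(k,k')$ is a regular zero of $\Omega$. Hence $m(k)>0$.

(b) Up to a set of codimension two, $\mu$ is a symmetric weight times the measure $\delta(\Omega)$ on the torus $\{k_0+k_1=k_2+k_3\}$. It is therefore invariant under $k_0\leftrightarrow k_1$, under $k_2\leftrightarrow k_3$, under $(k_0,k_1)\leftrightarrow(k_2,k_3)$ and under reflection. This gives (b).

(c), (d) By (\ref{dini}), $M$ is continuous, and $K$ is the norm limit in $L^\infty$ of the operators with smooth kernels obtained by inserting $\chi_n$. These are uniformly bounded in $L^1$ by (b), so they converge in $\CH$ too. Thus $K$ is compact. Also $(f,Lf)=\frac14\int\Pi_*[W_*^{-2}f]^2d\mu$.

We next show that $f\in L^2$ and $[f]=0$ $\mu$-a.e.\ imply $f=a+b\om$. This is the theorem of \cite{S2}; we include a proof. For large $n$,
\[
f(k)\int\chi_nd\nu_k=\int\chi_n(f_2+f_3-f_1)\,d\nu_k
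\]
shows that $f$ is smooth. Start from $(k_0,k_1,k_2,k_3)=(k,k',k,k')$ with $V(k)\neq V(k')$, and vary $k_2$ along $\{\Omega=0\}$ with $k_0,k_1$ fixed. We find that $\nabla f(k)-\nabla f(k')$ is parallel to $V(k)-V(k')$. On a ball where $V$ has a smooth local inverse, the Jacobian matrix of $\nabla f\circ V^{-1}$ therefore has every vector as an eigenvector. It is a multiple of the identity, and the multiple is constant because $d\ge2$. So $\nabla f=\la V+e$ there. For arbitrary $k$, the vector $\nabla f(k)-\la V(k)-e$ is then parallel to $V(k)-y$ for all $y$ in an open set, and must vanish. Integration over $\T^d$ gives $e=0$.

Hence $\ker L=E$. Since $M\ge c$ and $K$ is compact, $L\ge cQ$, which is (\ref{gap}). By the Fredholm alternative, a point of the spectrum in $QL^\infty$ outside the range of $M$ is an eigenvalue, and so belongs to the spectrum in $Q\CH$. \qed

The argument for (\ref{dini}) works with any positive continuous weight, so (A2) says precisely that $M$ is continuous. For the square of (\ref{nn}), this is part of \cite[Proposition 2.1(d)]{BK}.

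\head{Proposition 2.2} {\it The dispersion relation (\ref{nn}) satisfies (A1) and (A2) for all $d\ge2$ and $r>0$.}

\head{Proof.} We have
\begin{equation}\label{hess}
\om\,\partial_j\om=\sin k^j,\qquad \om\nabla^2\om=\mathrm{diag}(\cos k^j)-\nabla\om\otimes\nabla\om ,
\end{equation}
so (A1) holds at $k=0$. For (A2) we use a partition of unity. The only difficulty is near the {\it singular points}, where $\Omega=0$ and $\nabla_{k_2,k_3}\Omega=0$. At such a point $\nabla\om(k_i)=\xi$ is the same for $i=1,2,3$.

{\it Step 1: the Hessian of $\Omega$ in $(k_2,k_3)$ has rank at least two at a singular point.} With $A_i=\nabla^2\om(k_i)$, it equals
\[
\begin{pmatrix}A_1-A_2&A_1\\ A_1&A_1-A_3\end{pmatrix}.
\]
First, $A_1\ne0$. Otherwise (\ref{hess}) would give $\xi^1\xi^2=0$, and $\xi^j=0$ would give $\sin k_1^j=\cos k_1^j=0$. Suppose the rank is one. As $A_1$ is symmetric and not zero, all the blocks are then multiples of one matrix $e\otimes e$. Writing $\om_iA_i=\la_i\,e\otimes e$, we get
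\[
\mathrm{diag}(\cos k_i^j)=\xi\otimes\xi+\la_i\,e\otimes e,\qquad i=1,2,3.
\]
If $e$ has two nonzero components, an off-diagonal entry shows that $\la_i$ is independent of $i$. Then so are the cosines, and so is $\om_i$. Otherwise $e^j=0$ for some $j$, and
\[
1=\cos^2k_i^j+\sin^2k_i^j=(\xi^j)^4+\om_i^2(\xi^j)^2 .
\]
Again $\om_i$ is independent of $i$, and taking the trace shows that $\la_i$ is too. In both cases $A_1=A_2=A_3$, and the Hessian has rank two, a contradiction.

{\it Step 2: for fixed $k$, the singular points contain no manifold of dimension $2d-2$.} Consider
\[
q_\xi(z)=\prod_{\sigma\in\{\pm1\}^d}\Big(z^2-r-2d+2\sum_j\sigma_j\sqrt{1-(z\xi^j)^2}\Big).
\]
This is a polynomial in $(z,\xi)$, monic in $z$. By (\ref{hess}), $\om(k')$ is a root when $\xi=\nabla\om(k')$. It follows, again by (\ref{hess}), that $\nabla\om$ is finite-to-one.

Any complex root satisfies $z^2=r+2d-2\sum c_j$ with $(c_j-iz\xi^j)(c_j+iz\xi^j)=1$. For each $j$, one of these two factors has modulus at most one. Hence $|z|\,|z+2i\sigma\cdot\xi|\le r+4d$ for some choice of signs $\sigma$. For $\xi=(N,0,\dots,0)$, the two numbers on the left have the same real part and one of them has modulus at least $N$. So $|\mathrm{Re}\,z|\le(r+4d)/N$. Now let
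\[
R(\xi)=\prod\big(\om(k)+z_1-z_2-z_3\big),
\]
the product being over all triples of roots of $q_\xi$. This is a polynomial in $\xi$. Since $\om(k)>0$, it is not zero at $(N,0,\dots,0)$ for large $N$. As $\nabla\om$ is a local diffeomorphism at $0$, the analytic function $R\circ\nabla\om$ does not vanish identically. At a singular point, $k_2$ is one of its zeros, and $k_3$ is determined by $k_2$ up to finitely many choices. So the singular set has dimension at most $d-1<2d-2$.

{\it Step 3.} Let a singular point with $k=k^*$ be given. By Step 1 and the Morse lemma with parameters, there are analytic local coordinates $(y,z)\in\R^2\times\R^{2d-2}$, depending on $k$, in which $\Omega=\pm y_1^2\pm y_2^2+g(z,k)$. By Step 2, $g(\cdot,k^*)\not\equiv0$. So some directional derivative of $g$ in $z$, of some order $N$, does not vanish near the point. This gives $|\{z:|g(z,k)|<s\}|\le Cs^{1/N}$ in a neighborhood, uniformly in $k$.

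The part of $\{\Omega=0\}$ where $g=0$ has no surface measure. Where $g\neq0$, the integral over $y$ of $\delta(\Omega)$ times a continuous cutoff is continuous in $(z,k)$ and bounded by $C(1+|\log|g||)$. This bound is in $L^2(dz)$ uniformly in $k$. By Vitali's theorem, the integral over $z$ is finite and continuous in $k$. \qed

By (\ref{sym}), the densities and currents of phonon number and energy,
\[
u=\int(1,\om)\,W\,dk,\qquad j=\int(1,\om)\,VW\,dk ,
\]
satisfy $\partial_tu+\nabla\cdot j=0$. Only $W^-$ contributes to $j$.

\section{Results}

We assume (A1) and (A2). From now on $\|\cdot\|_q$ is the norm of $L^q(\R^d\times\T^d)$. Initial data are measurable, with $W(0)$ and $1/W(0)$ bounded. A solution satisfies (\ref{B}) integrated along the lines $x+tV(k)$. By the contraction principle it is unique, exists as long as $\|W(t)\|_\infty$ stays bounded, and propagates at speed at most $\max|V|$. The inequality
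\begin{equation}\label{gain}
\CC(W)\ge\CG(W)-C\|W\|_\infty^2W,\qquad \CG(W)=\int W_1W_2W_3\,d\nu_k ,
\end{equation}
keeps it bounded away from zero on compact subsets of its interval of existence. We write
\[
w=W-W_*,\qquad T=Pw,\qquad v=Qw .
\]

We say that $w(0)$ {\it vanishes at infinity} if $\{|w(0)|>\ep\}$ has finite measure for every $\ep>0$. We call it {\it localized} if $w(0)\in L^2$ and $\sup_p\int|\hat w(p,k,0)|\,dk<\infty$, the hat being the Fourier transform in $x$. Every $w(0)\in L^1\cap L^\infty$ is localized, and so are the data of \cite{BK}. On $E$, define
\[
\kappa(p)=P(p\cdot V)L^{-1}(p\cdot V)P .
\]
This makes sense because $V$ is odd. We have $\kappa(p)\ge cp^2$, because $p\cdot V\ne0$ a.e.\ when $p\ne0$. Let
\[
\hat T_0(p,t)=e^{-t\kappa(p)}\hat T(p,0),\qquad v_0=-L^{-1}V\cdot\nabla T_0 .
\]

\head{Theorem 1.} {\it Let $w(0)$ vanish at infinity.

\noindent(a) The solution is global and $\|w(t)\|_\infty\to0$ if and only if $W$ and $1/W$ are bounded uniformly on the interval of existence. If $w(0)\in L^2$, it is enough that $W$ be bounded.

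\noindent(b) If $w(0)$ is localized and $W$ is bounded, then for $t\ge1$
\begin{equation}\label{asym}
\|T(t)-T_0(t)\|_\infty\le Ct^{-\frac{d+1}2},\qquad \|v(t)-v_0(t)\|_\infty\le Ct^{-\frac{d+2}2},
\end{equation}
with a constant that depends on the solution.}

\head{Remark.} The leading terms $T_0$ and $v_0$ are $O(t^{-d/2})$ and $O(t^{-(d+1)/2})$. The bounds (\ref{asym}) are the position space form of \cite[Theorem 1]{BK}, which is stated in weighted Fourier norms, but without its factor $\log(1+t)$ for $d=2$. By the next theorem, $W$ and $1/W$ are bounded as soon as $\|w(0)\|_\infty$ is small, however large the other norms of $w(0)$ may be.

\medskip
A perturbation that does not decay need not tend to zero, so we compare it with local equilibria. Let $u_*$ be the densities of $W_*$. For $u$ near $u_*$ there is a unique equilibrium $\CW(u)$ near $W_*$ with densities $u$, since the Jacobian matrix of $(a,b)\mapsto u$ is minus a Gram matrix. Let $L_u$ be minus the derivative of $\CC$ at $\CW(u)$. It is close to $L$, hence invertible on $QL^\infty$. The conductivity $\CK$ is defined by
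\[
\CK(u)\nabla u=\int(1,\om)\,V\,L_u^{-1}\,V\cdot\nabla\CW(u)\,dk .
\]
If $E$ is identified with $\R^2$ by taking densities, $-\nabla\cdot\CK(u_*)\nabla$ has the symbol $\kappa(p)$. As $u$ is only measurable, we also use $\tilde u$, its convolution with a fixed Schwartz function of integral one (the kernel of the operator $\phi_1$ of Section 4).

\head{Theorem 2.} {\it There are $\delta,C>0$ such that, if $\ep=\|w(0)\|_\infty\le\delta$, the solution is global and, for all $t\ge0$,
\[
\|w(t)\|_\infty\le C\ep,\qquad \|\nabla\tilde u(t)\|_\infty\le C\ep(1+t)^{-1/2},\qquad \|u(t)-\tilde u(t)\|_\infty\le C\ep(1+t)^{-3/2},
\]
\begin{equation}\label{CE}
\big\|W-\CW(\tilde u)+L_{\tilde u}^{-1}V\cdot\nabla\CW(\tilde u)\big\|_\infty\le C\ep(1+t)^{-1}.
\end{equation}
In particular, the Fourier law holds in the form
\begin{equation}\label{Fou}
\|j+\CK(\tilde u)\nabla\tilde u\|_\infty\le C\ep(1+t)^{-1}.
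\end{equation}}

The hypothesis is invariant under dilations of $x$, and this leads to the diffusive limit.

\head{Theorem 3.} {\it Let $\|W_{\rm in}-W_*\|_\infty\le\delta$, with $\delta$ small enough, and let $W^\varepsilon$ solve
\[
\partial_tW^\varepsilon+\varepsilon^{-1}V\cdot\nabla W^\varepsilon=\varepsilon^{-2}\CC(W^\varepsilon),\qquad W^\varepsilon(0)=W_{\rm in}.
\]
As $\varepsilon\to0$, $W^\varepsilon\to\CW(u)$ and $\varepsilon^{-1}j^\varepsilon\to-\CK(u)\nabla u$, uniformly in $k$ and on compact subsets of $\R^d\times(0,\infty)$. Here $u$ is the unique weak solution of
\begin{equation}\label{heat}
\partial_tu=\nabla\cdot(\CK(u)\nabla u),\qquad u(0)=\int(1,\om)W_{\rm in}\,dk ,
\end{equation}
with $|u-u_*|+\sqrt t\,|\nabla u|+t|\nabla^2u|\le C\delta$.}

\head{Remark.} In \cite[Theorem 2]{BK} the data lie in a weighted Fourier space and their fast part is $O(\varepsilon)$. Local equilibria are represented there by the plane $W_*+E$. We use the curved family $\CW(u)$ instead, because $\CC$ does not vanish identically on that plane.

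\medskip
Finally, no bound on the solution in terms of $\|W(0)\|_\infty$ and $\|1/W(0)\|_\infty$ holds for large data.

\head{Proposition 3.1} {\it Let $d\ge3$ and let $\om$ be given by (\ref{nn}). There are $A>0$ and smooth data with $A^{-1}\le W(0)\le A$ and $w(0)$ of compact support, for which $\sup_t\|W(t)\|_\infty$ is arbitrarily large, possibly infinite.}

\section{Proofs}

We study the linear problem first, then prove Theorems 2 and 3, and then use Theorem 2 to prove Theorem 1. Let $S(t)$ be the semigroup of $\partial_tf+V\cdot\nabla f+Lf=0$. It is the Fourier multiplier $e^{-tD(p)}$, where $D(p)=L+ip\cdot V$.

\head{Proposition 4.1} {\it (a) $\|e^{-tD(p)}\|_\CH\le Ce^{-ctp^2/(1+p^2)}$ for all $p$.

\noindent(b) There is $p_0>0$ such that, for $|p|\le p_0$, $D(p)$ has a spectral projection $\tilde P(p)$ of rank two with
\[
\|e^{-tD}(1-\tilde P)\|_\CH\le Ce^{-ct},\qquad e^{-tD}\tilde P=U(p)e^{-t\Lambda(p)}U'(p).
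\]
The maps $U:E\to L^\infty(\T^d)$, $U':L^1(\T^d)\to E$ and $\Lambda:E\to E$ are analytic in $p$, and
\begin{equation}\label{exp}
\begin{gathered}
U=P-iL^{-1}(p\cdot V)P+O(p^2),\qquad U'=P-iP(p\cdot V)L^{-1}Q+O(p^2),\\
\Lambda=\kappa(p)+O(|p|^3).
\end{gathered}
\end{equation}}

\head{Proof.} (a) The operator $B=ip\cdot V$ is skew, $PBP=0$, and $\|BPf\|\ge c|p|\|Pf\|$. If $\dot f=-Df$, then $\frac d{dt}\|f\|^2\le-c\|Qf\|^2$ and
\begin{align*}
\tfrac d{dt}\mathrm{Re}(BPf,f)&=\|PBQf\|^2-\|BPf\|^2-\mathrm{Re}(BPf,DQf)\\
&\le-cp^2\|Pf\|^2+C(1+p^2)\|Qf\|^2 .
\end{align*}
For small $\eta$, the quantity $\|f\|^2+\eta(1+p^2)^{-1}\mathrm{Re}(BPf,f)$ is thus comparable to $\|f\|^2$ and decays at the stated rate.

(b) By Proposition 2.1(d), analytic perturbation theory applies in $\CH$ and in $L^\infty$. It gives $\tilde P$, the bound on its complement, and the expansion of $U:=\tilde PP$. The operator $D$ is symmetric for the bilinear extension of the real scalar product of $\CH$. Hence $\tilde P=UU'$ with $U'=(U^{\sf T}U)^{-1}U^{\sf T}$. The transpose $U^{\sf T}$ is bounded on $L^1$, and $U^{\sf T}U=1+O(p^2)$. Define $\Lambda$ by $DU=U\Lambda$. Applying $P$ to this identity gives the expansion of $\Lambda$. \qed

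The next lemma turns local integral bounds into pointwise ones. Let
\[
\|f\|_\ul=\sup_y\int_{|x-y|\le1}\int|f|\,dk\,dx .
\]
Since $\det\nabla V\ne0$ a.e., we have, for every $\tau$:
\begin{equation}\label{disp}
\text{the image of $ds\,dk$ on $[0,\tau]\times\T^d$ under $(s,k)\mapsto(s,sV(k))$ is absolutely continuous.}
\end{equation}

\head{Lemma 4.2} {\it Given $\eta,A>0$, there are $\tau,C$ such that every bounded $f$ satisfying the inequality $|(\partial_t+V\cdot\nabla+M)f|\le A\,\CA f$ on $I=[t-\tau,t]$ obeys}
\[
\|f(t)\|_\infty\le\eta\sup_I\|f\|_\infty+C\sup_I\|f\|_\ul .
\]

\head{Proof.} Let $N=\sup_I\|f\|_\infty$ and $\rho=\int|f|\,dk$. Integrate along characteristics and use $M\ge c$ and (\ref{ac}). For every $\eta$ we get $\tau_\eta$ and $C_\eta$ with
\begin{equation}\label{char}
|f(x,k,s)|\le\eta N+C_\eta\int_0^{\tau_\eta}\rho(x-s'V(k),s-s')\,ds'
\end{equation}
whenever $[s-\tau_\eta,s]\subset I$. Use this with a second parameter $\eta'$ and integrate over $k$. The density in (\ref{disp}) has compact support, and is the sum of a bounded function and one of arbitrarily small integral. Hence $\rho(x,s)\le2\eta'N+C\sup_I\|f\|_\ul$. Insert this in (\ref{char}) at $s=t$, with $\eta'=\eta/(C_\eta\tau_\eta)$ and $\tau=\tau_\eta+\tau_{\eta'}$. We get the claim with $3\eta$ in place of $\eta$. \qed

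Let $\theta$ be smooth and even, equal to $1$ for $|p|\le p_0/2$ and to $0$ for $|p|\ge p_0$. For $\la=1,2,4,\dots$, let $\phi_\la$ be the multiplier $\theta(\la p)$. Put $\Delta_1=1-\phi_1$ and $\Delta_\la=\phi_{\la/2}-\phi_\la$ for $\la\ge2$. Let $\ell=\ell_t$ be the least power of two with $\ell^2\ge1+t$. We split
\[
S(t)=G(t)+F(t),\qquad G(t)=\theta(p)\,e^{-tD(p)}\tilde P(p),
\]
and introduce the projections $\pi_0f=f$, $\pi_1f=f^-$ and $\pi_2f=Qf^+$.

\head{Proposition 4.3} {\it (a) For $1\le q\le q'\le\infty$ and $i=0,1,2$,
\[
\|G(t)\pi_i\|_{q\to q'}+\ell\,\|QG(t)\pi_i\|_{q\to q'}\le C\ell^{-i-d(1/q-1/q')}.
\]
(b) We have $\|G(t)\pi_i\Delta_\la f\|_\infty\le C\la^{-i}e^{-ct/\la^2}\|\Delta_\la f\|_\infty$. If $t\le\la^2$, we also have $\|G(t)\pi_i\phi_\la f\|_\infty\le C\la^{-i}\|f\|_\infty$.

\noindent(c) $\|F(t)\|_{q\to q}\le Ce^{-ct}$ for $q=2$ and $q=\infty$.}

\head{Proof.} The first order term of $U'$ in (\ref{exp}) annihilates even functions. So $U'\pi_i$ vanishes to order $i$ at $p=0$, while $QU$ vanishes to first order. Put $p=\xi/\la$. For $|\xi|\le\la p_0$, all $\xi$-derivatives of
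\[
\theta,\qquad U,\qquad \la QU,\qquad \la^iU'\pi_i,\qquad \la^2\Lambda
\]
are bounded by powers of $1+|\xi|$, uniformly in $\la$. Moreover $\mathrm{Re}\,\la^2\Lambda\ge c\xi^2$ if $p_0$ is small. Taking $\la=\ell$, the rescaled symbols of $\ell^iG(t)\pi_i$ and $\ell^{i+1}QG(t)\pi_i$ form a bounded set of Schwartz functions. Their kernels, as operators from $L^1(\T^d)$ to $L^\infty(\T^d)$, are therefore bounded by
\begin{equation}\label{ker}
C_N\,\ell^{-d}(1+|x|/\ell)^{-N}
\end{equation}
for every $N$. This gives (a). For (b), keep $\la$ general and multiply by a fixed cutoff in $\xi$. For the first bound it is supported in an annulus, and for the second in a ball.

For $q=2$, (c) follows from Proposition 4.1. Now let $\|f\|_\infty\le1$ and fix $y$. Split $f$ into its parts in $|x-y|\le\rho$ and in $|x-y|>\rho$, where $\rho=Ce^{ct/d}\geq 2+t\max|V|$ and $c$ is the rate for $q=2$. The first part contributes at most $Ce^{-ct}\rho^{d/2}$ to the $L^2$ norm of $F(t)f$. On the ball $|x-y|\le1$, the image of the second part under $S(t)$ vanishes, and its image under $G(t)$ is $O(\ell/\rho)$ by (\ref{ker}). Hence $\|F(t)f\|_\ul\le Ce^{-c't}$.

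The function $F(t)f=S(t)(1-G(0))f$ solves the linear equation. By Lemma 4.2, $\varphi(t)=\|F(t)f\|_\infty$ satisfies
\[
\varphi(t)\le\tfrac12\sup_{[t-\tau,t]}\varphi+Ce^{-c't}\qquad(t\ge\tau),
\]
and $\varphi\le C$ on $[0,\tau]$. So $e^{\gamma t}\varphi(t)\le C$ if $\gamma\le c'$ and $e^{\gamma\tau}\le3/2$. \qed

The semigroup does not smooth below the unit length. We therefore measure regularity only between the lengths $1$ and $\ell_t$. For $\beta>0$, let
\[
|f|_{\beta,t}=\|f\|_\infty+\sup_\la(\ell_t/\la)^\beta\|\Delta_\la f\|_\infty,\qquad
\|w\|_X=\sup_{t\ge0}\big(|w(t)|_{3,t}+\ell_t|w^-(t)|_{2,t}\big).
\]
Summing over dyadic blocks and using Bernstein's inequality, we get
\begin{equation}\label{LP}
\|f-\phi_\la f\|_\infty\le C(\la/\ell_t)^\beta|f|_{\beta,t},\qquad
|\nabla^i\phi_1f|_{\beta-i,t}\le C\ell_t^{-i}|f|_{\beta,t}\quad(i<\beta).
\end{equation}
Since $\ell_t\le\ell_s\ell_{t-s}$, we also have
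\begin{equation}\label{shift}
|f|_{\beta,t}\le\ell_{t-s}^\beta|f|_{\beta,s}\qquad(s\le t).
\end{equation}

\head{Proposition 4.4} {\it If $Ph=0$ and $w(t)=S(t)w(0)+\int_0^tS(t-s)h(s)\,ds$, then}
\[
\|w\|_X\le C\big(\|w(0)\|_\infty+\|h\|_X\big).
\]

\head{Proof.} Assume that $\|w(0)\|_\infty+\|h\|_X\le1$. We first bound $|w(t)|_{3,t}$. The terms containing $F$ are bounded by Proposition 4.3(c) and (\ref{shift}), since $F$ commutes with $\Delta_\la$. The term $G(t)w(0)$ is bounded by Proposition 4.3(a,b). For the rest, write $h=\pi_1h+\pi_2h$, where
\[
|\pi_ih(s)|_{i+1,s}\le C\ell_s^{\,i-2},\qquad\text{and}\qquad\int_0^t\ell_s^{\,i-2}ds\le C\ell^{\,i}\qquad(i=1,2).
\]
Let $I_i=\int_0^tG(t-s)\pi_ih(s)\,ds$ and $\la\le\ell$. We apply Proposition 4.3(b), using the sup norm of $\pi_ih(s)$ for $s\le t/2$ and its regularity for $s\ge t/2$:
\begin{equation}\label{schauder}
\|\Delta_\la I_i\|_\infty\le C\la^{-i}\ell^{\,i}e^{-ct/2\la^2}+C\la^{2-i}\ell^{\,i-2}(\la/\ell)^{i+1}\le C(\la/\ell)^3 .
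\end{equation}
Also $\|\phi_\ell I_i\|_\infty\le C\ell^{-i}\ell^{\,i}=C$. Summing over $\la\le\ell$ gives $\|I_i\|_\infty\le C$, which also controls the blocks with $\la>\ell$. Thus $|w(t)|_{3,t}\le C$.

We turn to the odd part. Since $\Delta_\la\Delta_1=0$ for $\la\ge4$, we have $|\Delta_1w^-|_{2,t}\le C\ell^2\|\Delta_1w\|_\infty\le C/\ell$. The remainder solves
\[
(\partial_t+L)\phi_1w^-=\phi_1h^--V\cdot\nabla\phi_1w^+ .
\]
By (\ref{LP}), the right side at time $s$ is at most $C/\ell_s$ in the norm $|\cdot|_{2,s}$. The semigroup $e^{-tL}$ acts pointwise in $x$ and decays exponentially on $QL^\infty$, which contains the odd functions. By (\ref{shift}), $|\phi_1w^-(t)|_{2,t}\le C/\ell$. \qed

\head{Proof of Theorem 2.} Let $n(w)=\CC(W_*+w)+Lw$, so that $Pn=0$ and
\begin{equation}\label{duh}
w(t)=S(t)w(0)+\int_0^tS(t-s)n(w(s))\,ds .
\end{equation}
The function $n$ is the sum of a bilinear and a trilinear map, bounded on $L^\infty(\T^d)$ and acting pointwise in $x$. Such maps are bounded in each norm $|\cdot|_{\beta,t}$. Indeed, if every argument $f$ is replaced by $\phi_{8\la}f$, the result is annihilated by $\Delta_\la$, and the error is controlled by (\ref{LP}). The maps commute with $k\to-k$, so every term of their odd part has an odd argument. Hence, in the unit ball of $X$,
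\[
\|n(w)-n(w')\|_X\le C(\|w\|_X+\|w'\|_X)\|w-w'\|_X .
\]
By Proposition 4.4 and the contraction principle, (\ref{duh}) has a global solution for $\ep\le\delta$, with
\begin{equation}\label{small}
\|w\|_X\le C\ep,\qquad \|w^-(t)\|_\infty\le C\ep/\ell,\qquad \|w(t)-S(t)w(0)\|_\infty\le C\ep^2 .
\end{equation}

Let a tilde denote the action of $\phi_1$. From (\ref{LP}) and (\ref{small}) we get, in the sup norm,
\begin{equation}\label{reg}
W-\tilde W=O(\ep\ell^{-3}),\qquad \nabla^i\tilde W=O(\ep\ell^{-i})\ \ (i=1,2),\qquad \partial_t\tilde u=-\nabla\cdot\tilde j=O(\ep\ell^{-2}).
\end{equation}
Also $\phi_1\CC(W)-\CC(\tilde W)=O(\ep\ell^{-3})$, because $|\CC(W)|_{3,t}\le C\ep$. This function and $\partial_t\tilde u$ have Fourier support in a fixed ball, so their gradients obey the same bounds as they do.

It remains to prove (\ref{CE}). The function $g=\tilde W-\CW(\tilde u)$ is $O(\ep)$, has $Pg=0$, and solves
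\begin{equation}\label{g}
\partial_tg=-L_{\tilde u}g-V\cdot\nabla\tilde W+N(\tilde u,g)+e .
\end{equation}
Here $N$ is smooth and at least quadratic in $g$, and
\[
e=\phi_1\CC(W)-\CC(\tilde W)-\partial_t\CW(\tilde u),\qquad e,\nabla e=O(\ep\ell^{-2}).
\]
By the decay of $e^{-tL}$ and Gronwall's inequality, for small $\delta$, the conditions
\[
Pz=0,\qquad \|z(0)\|_\infty\le C\ep,\qquad \|\partial_tz+Lz\|_\infty\le C\delta\|z\|_\infty+C\ep\ell^{-i}
\]
imply $z=O(\ep\ell^{-i})$. We use this three times. First, (\ref{g}) gives $g=O(\ep\ell^{-1})$. Next, the gradient of (\ref{g}) gives $\nabla g=O(\ep\ell^{-2})$. Finally, let $g_1=-L_{\tilde u}^{-1}V\cdot\nabla\CW(\tilde u)$. Then
\[
(\partial_t+L_{\tilde u})(g-g_1)=-V\cdot\nabla g+N+e-\partial_tg_1=O(\ep\ell^{-2}),
\]
so $g-g_1=O(\ep\ell^{-2})$. This is (\ref{CE}). Integrating it against $(1,\om)V$ gives (\ref{Fou}). \qed

\head{Proof of Theorem 3.} Apply Theorem 2 to $W^\varepsilon(\varepsilon x,k,\varepsilon^2t)$, and let $\tilde u^\varepsilon$ be the smoothed density, in the original variables. By (\ref{reg}),
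\[
|\tilde u^\varepsilon-u_*|+\sqrt t\,|\nabla\tilde u^\varepsilon|+t|\nabla^2\tilde u^\varepsilon|+t|\partial_t\tilde u^\varepsilon|\le C\delta .
\]
So along subsequences $\tilde u^\varepsilon$ and its gradient converge locally uniformly for $t>0$. We also have
\[
|W^\varepsilon-\CW(\tilde u^\varepsilon)|\le C\varepsilon t^{-1/2},\qquad
|\varepsilon^{-1}j^\varepsilon+\CK(\tilde u^\varepsilon)\nabla\tilde u^\varepsilon|\le C\varepsilon/t,\qquad
|\varepsilon^{-1}j^\varepsilon|\le Ct^{-1/2}.
\]
The last bound is integrable at $t=0$. We may therefore pass to the limit in the conservation law, initial condition included, and every limit solves (\ref{heat}).

The difference $z$ of two solutions in the stated class satisfies
\[
\hat z(t)=\int_0^te^{-(t-s)\kappa(p)}\,ip\cdot\hat h(s)\,ds,
\]
where $h$ is the difference of their values of $(\CK(u)-\CK(u_*))\nabla u$. Let
\[
N=\sup_{t>0}\|z(\sqrt t\,\cdot,t)\|_{C^{3/2}}<\infty .
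\]
Then $\sqrt t\,\|h(\sqrt t\,\cdot,t)\|_{C^{1/2}}\le C\delta N$. The multiplier $e^{-t\kappa(p)}p$ obeys the bounds of Proposition 4.3(b) with $i=1$, for the homogeneous dyadic blocks $\la\in2^{\mathbb Z}$. The computation (\ref{schauder}), with $\ell\simeq\sqrt t$ and the exponents $2,3$ replaced by $\frac12,\frac32$, gives $N\le C\delta N$. Hence $N=0$, and the whole family converges. \qed

For large data we use the entropy. Let $W,W'$ be solutions, bounded above and below on a time interval, whose difference is initially in $L^2$. It stays in $L^2$, as one sees by iterating its integral equation. Put $\zeta=\psi-\psi'$ and
\[
H=\int\Big(\frac W{W'}-1-\log\frac W{W'}\Big)dx\,dk,\qquad \CD=\int dx\int[\zeta]^2d\mu .
\]
Differentiating along characteristics and using (\ref{sym}), we find
\begin{align}
\dot H&=-\int\zeta\big(\CC(W)-\CC(W')\big)dx\,dk-\int W\zeta^2\,\CC(W')\,dx\,dk\nonumber\\
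&=-\tfrac14\int dx\int\big(\Pi[\zeta]+(\Pi-\Pi')[\psi']\big)[\zeta]\,d\mu-\int W\zeta^2\,\CC(W')\,dx\,dk .\label{H}
\end{align}
For $W'=W_*$ only the first term is left, and $H$ decreases. We need the following lemma, whose proof is given after that of Theorem 1.

\head{Lemma 4.5} {\it If $w(0)\in L^2$ and $W$ is bounded for $t\ge0$, then so is $1/W$.}

\head{Proof of Theorem 1.} (a) Necessity is clear. By Lemma 4.5, it remains to prove convergence when $W$ and $1/W$ are bounded. Constants may now depend on these bounds.

Given $\ep\le\delta$, let $W'$ be the solution whose initial value is $W(0)$ where $|w(0)|\le\ep$, and $W_*$ elsewhere. Then $W(0)-W'(0)\in L^2$, and Theorem 2 applies to $W'$. By (\ref{CE}), $W'$ is the sum of a local equilibrium, an odd term $O(\ep/\ell)$ and a term $O(\ep/\ell^2)$. Therefore
\begin{equation}\label{Wp}
[\psi'],\ (\psi')^-,\ \CC(W')=O(\ep/\ell),\qquad \CC(W')^+=O(\ep/\ell^2).
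\end{equation}
We have $H\simeq\|\zeta\|_2^2$ and $|\Pi-\Pi'|\le C\sum_i|\zeta(k_i)|$, and $\|\zeta^-\|_2^2\le C\CD$ by (\ref{gap}). Since $W\zeta^2=\zeta^2/(\psi'+\zeta)$,
\[
\|(W\zeta^2)^-\|_1\le C\sqrt{H\CD}+C\ep H/\ell .
\]
Split the last term of (\ref{H}) into the contributions of the odd and the even parts. We obtain
\[
\dot H\le-c\CD+C\ep\ell^{-1}\sqrt{H\CD}+C\ep\ell^{-2}H\le-\tfrac c2\CD+C_1\ep(1+t)^{-1}H ,
\]
where $C_1$ is independent of $\ep$. If $C_1\ep\le1/10$, this gives, for $t\ge1$,
\begin{equation}\label{slow}
H(t)+\int_t^{2t}\CD\,ds\le C_\ep t^{1/10}.
\end{equation}

The function $f=W_*^2\zeta$ solves $(\partial_t+V\cdot\nabla+L)f=h$, where
\[
h=W_*^2\big(\psi'^2\CC(W')-\psi^2\CC(W)\big)+\int\Pi_*[\zeta]\,d\nu_k .
\]
By (\ref{Wp}), $\|h\|_2^2\le C(\CD+H/\ell^2)$. Let $t$ be large and $\sigma=t^{1/4}$. By (\ref{slow}), there is an interval $I\subset[t,2t]$ of length $2\sigma$ with $\int_I\|h\|_2^2\,ds\le C_\ep\sigma t^{-9/10}$. For $s$ in the second half of $I$, we apply Duhamel's formula on $[s-\sigma,s]$. By Proposition 4.3 and the boundedness of $S$ in $L^2$,
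\[
\|f(s)\|_\ul\le C\sigma^{-d/4}\|f(s-\sigma)\|_2+C\int_I\|h\|_2\le C_\ep\big(t^{-1/8+1/20}+t^{-1/5}\big).
\]
Hence $\|w(s)\|_\ul\le C\ep+o(1)$ on time intervals of diverging length.

Every monomial of $n(w)$ contains one of $w_1,w_2,w_3$. So $|Kw+n(w)|\le C\CA w$, and Lemma 4.2 applies to $w$. It gives $\liminf\|w(t)\|_\infty\le C\eta+C_\eta\ep$. Letting $\ep\to0$ and then $\eta\to0$, we see that the lower limit is zero. By Theorem 2, so is the limit.

(b) By (a), for large $t$ we may apply (\ref{small}) with initial time $t/2$:
\begin{equation}\label{restart}
\|w(t)-S(t/2)w(t/2)\|_\infty\le C\|w(t/2)\|_\infty^2,\qquad \|w^-(t)\|_\infty\le C\ell^{-1}\|w(t/2)\|_\infty .
\end{equation}
From (\ref{H}) with $W'=W_*$ and (\ref{gap}), we also get, for $s\le t$,
\begin{equation}\label{L2}
\|w(t)\|_2^2+\int_s^t\|w^-\|_2^2\,ds'\le C\|w(s)\|_2^2 .
\end{equation}
Suppose that $\|w(t)\|_2\le C\ell^{-\alpha}$ for some $\alpha\geq0$. By (\ref{L2}), this is true for $\alpha=0$. By (\ref{restart}) and Proposition 4.3,
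\[
\|w(t)\|_\infty\le C\ell^{-\alpha-d/2}+o(1)\,\|w(t/2)\|_\infty .
\]
Hence $\|w(t)\|_\infty\le C\ell^{-\alpha-d/2}$ and $\|w^-(t)\|_\infty\le C\ell^{-\alpha-d/2-1}$.

Every monomial of $n=n(w)$ has at least two factors, and in $n^-$ one of them is $w^-$. By Proposition 2.1(b), $\|n\|_1\le C\|w\|_2^2$ and $\|n^-\|_1\le C\|w\|_2\|w^-\|_2$. The same bounds hold in $L^2$ if the last factor is taken in $L^\infty$. With (\ref{L2}) this gives, for $i=1,2$,
\begin{equation}\label{nb}
\int_t^{2t+1}\|\pi_in\|_1\,ds\le C\ell^{\,i-2\alpha},\qquad \|\pi_in(t)\|_2\le C\ell^{\,i-2-2\alpha-d/2}.
\end{equation}
Since $w(0)$ is localized, $\|S(t)w(0)\|_2\le C\ell^{-d/2}$ by Plancherel's theorem. In (\ref{duh}), use the $L^1\to L^2$ bound on $G$ for $s\le t/2$, the $L^2\to L^2$ bound for $s\ge t/2$, and the exponential decay of $F$. We obtain
\[
\|w(t)\|_2\le C\ell^{-d/2}+C\ell^{-2\alpha-d/2}\log(2+t).
\]
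Starting from $\alpha=0$, this yields first $\alpha=1/2$ and then $\alpha=d/2$. Consequently $\|w(t)\|_\infty\le C\ell^{-d}$ and, by (\ref{nb}),
\[
\int_0^\infty\|\pi_1n\|_1\,ds<\infty,\qquad \int_0^t\|\pi_2n\|_1\,ds\le C\log(2+t).
\]
By (\ref{restart}),
\[
w(t)-S(t)w(0)=\int_0^{t/2}S(t-s)n(s)\,ds+O(\ell^{-2d}).
\]
By Proposition 4.3, the integral is $O(\ell^{-d-1}+\ell^{-d-2}\log(2+t))=O(\ell^{-d-1})$ in the sup norm, and its image under $Q$ is $O(\ell^{-d-2})$. Since $2d\ge d+2$, these terms are within the errors allowed in (\ref{asym}).

Finally, $F(t)w(0)$ is exponentially small. By (\ref{exp}), as operators from $L^1(\T^d)$ to $L^\infty(\T^d)$,
\begin{align*}
PG(t)&=e^{-t\kappa(p)}P+O\big(|p|e^{-ctp^2}\big),\\
QG(t)&=-iL^{-1}(p\cdot V)e^{-t\kappa(p)}P+O\big(p^2e^{-ctp^2}\big).
\end{align*}
Applying these to $\hat w(p,0)$ and integrating over $p$ completes the proof. \qed

\head{Proof of Lemma 4.5.} Let $m_0=\frac12\min m$. By (\ref{ac}), there is $\vartheta>0$ such that, for every $\eta>0$,
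\begin{equation}\label{good}
|\{k':W(x,k',t)<\eta\}|\le\vartheta\quad\Longrightarrow\quad\CG(W)(x,k,t)\ge m_0\eta^3\ \text{ for a.e.\ }k .
\end{equation}
Call $(x,t)$ {\it $\eta$-good} if the condition on the left holds. The entropy relative to $W_*$ decreases, and its integrand diverges as $W\to0$. So the measure of $\{W(t)<\eta\}$ tends to zero with $\eta$, uniformly in $t$. Hence so does the measure of the set of $x$ for which $(x,t)$ is not $\eta$-good.

By (\ref{disp}), we can therefore choose $\eta$ so that, for all $x$ and all $t\ge1$, the pairs $(s,k)\in[0,1]\times\T^d$ for which $(x-sV(k),t-s)$ is not $\eta$-good have measure at most $\vartheta/2$. Except for $k$ in a set of measure at most $\vartheta$, this segment then spends at least half of its time at good points. By (\ref{gain}) and (\ref{good}), $W(x,k,t)\ge\eta':=c\eta^3$ for such $k$. Thus, for $t\ge1$, almost every $(x,t)$ is $\eta'$-good. A second use of (\ref{gain}) and (\ref{good}) gives $W\ge c\eta'^3$ for $t\ge2$. For $t\le2$, the lower bound follows from (\ref{gain}) alone. \qed

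\head{Proof of Proposition 3.1.} Let $e=\om-\min\om$. As $d\ge3$, $\int e^{-1}dk<\infty$. For an equilibrium $W$, the product $eW$ is an increasing function of $e$. Chebyshev's integral inequality then gives
\begin{equation}\label{crit}
\int W\,dk\le\int e^{-1}dk\int eW\,dk .
\end{equation}
Choose a smooth positive $W_{\rm in}(k)$, concentrated near $k=0$, which violates (\ref{crit}). Both sides are conserved by the $x$-independent solution $W$ with this initial value. We claim that $W$ is unbounded.

Suppose not. The entropy relative to $W_*$, integrated over $k$ only, decreases. So (\ref{good}) applies at all times for some $\eta$, and $W$ is bounded below. Then $\int_0^\infty dt\int[\psi]^2d\mu<\infty$. By (\ref{gap}), $\psi(t_n)\to a+b\om$ in $L^2(\T^d)$ along a sequence of times. Thus $W(t_n)$ tends to an equilibrium which violates (\ref{crit}), a contradiction.

Now take smooth data equal to $W_{\rm in}$ for $|x|\le R$ and to $W_*$ for $|x|\ge2R$, and interpolating between the two. As long as their solution exists, it agrees with $W$ in the cone $|x|<R-t\max|V|$. Its supremum therefore tends to infinity with $R$. \qed

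\end{document}
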